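\documentclass[a4paper,amsmath,amssymb,pra,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\ttt}{$\mathcal{T}_3$~}
\newcommand{\ii}{\text{i}}
\newcommand{\ee}{\text{e}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\hs}{{*}}

\begin{document}

\title{Exact Dirac-Weyl Fermions in Scalar Optical Lattices: Pseudo-Spin versus Band Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high in the spectrum of a static, scalar, two-dimensional optical lattice a Dirac-Weyl point of pseudo-spin $S$ must lie, without using the tight-binding approximation. At the zone corner of the \ttt lattice every $S$ can be realized exactly, by finitely many standing waves, with $8S+3$ bands below it. Conversely, for $S\ge1$ every potential needs more than $S/2$ lower bands, so the linear growth is optimal. The lowest band admits only $S=1$ at time-reversal invariant momenta and only $S=1/2$ elsewhere. In particular, the $S=1$ Hamiltonian of the \ttt lattice is never exact in the lowest bands. We give a lattice of four standing waves in which it is exact at any depth.
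\end{abstract}

\maketitle

Optical lattices make it possible to design the band structure of a quantum particle~\cite{bloch}. In their simplest form they are static, act on a single internal state, and involve no synthetic gauge field. In two dimensions, and in units where $\hbar$ and twice the mass equal one, the atoms are then described by
\begin{equation}\label{eq:H}
H=-\nabla^2+V(\mathbf r),
\end{equation}
with $V$ real, smooth and periodic. Such lattices are usually analyzed through tight-binding models. However, features of these models that are not enforced by symmetry need not be shared by any operator (\ref{eq:H}).

An important example is the \ttt lattice. Bercioux, Urban, Grabert, and H\"ausler~\cite{bercioux} showed that its nearest-neighbor model reduces near the zone corners to
\begin{equation}\label{eq:DW}
\mathcal H=v_\text{F}\,(S_xp_x+S_yp_y)
\end{equation}
with pseudo-spin $S=1$, and proposed an optical realization. The Lieb lattice behaves similarly~\cite{lieb}. Tight-binding models with arbitrary $S$ were later obtained from spin-dependent hopping of multicomponent atoms~\cite{lan} and from stacked layers~\cite{dora}. Less is known in the continuum. Cones with $S=1/2$~\cite{fw} and degenerate pairs of them~\cite{cao} are established for honeycomb potentials, whereas the triple point of the Lieb model does not persist in general~\cite{keller}. Cones with $S=1$ can be produced by tuning photonic crystals~\cite{photonic}, and Ammari, Fu, and Li~\cite{ammari} recently proved their existence at the zone center for scalar wave operators. We know of no published exact realization of $S>1$ by Eq.~(\ref{eq:H}), nor of a published restriction on $S$ at momenta that are not time-reversal invariant.

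In this Letter we provide both. We say that $H$ has a \emph{Dirac-Weyl point} of pseudo-spin $S\ge1/2$ at $(\K,E)$ if the Bloch eigenspace there has dimension $m=2S+1$ and, in some orthonormal basis of it, the velocity $-2\ii\nabla$ has the matrices $v_\text{F}(S_x,S_y)$ with $v_\text{F}>0$. Equation~(\ref{eq:DW}) is then exact to first order in $\mathbf p=\kk-\K$. Let $n$ be the number of eigenvalues at $\K$ strictly below $E$, counted with multiplicity. Momenta are understood modulo the reciprocal lattice. Our main result has three parts.

(i) Let $\K$ be a corner of the hexagonal Brillouin zone. For every $S$ there is a trigonometric polynomial $V$ with a Dirac-Weyl point of pseudo-spin $S$ at $\K$ and
\begin{equation}\label{eq:upper}
n=8S+3 .
\end{equation}
Its $2S+1$ bands are separated from all others by gaps. For integer $S$ the same holds at any $\K\equiv-\K$.

(ii) For every $V$, a Dirac-Weyl point with $S\ge1$ obeys
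\begin{subequations}\label{eq:lower}
\begin{align}
&n>S/2 &&\text{if }\K\not\equiv-\K,\label{eq:lower:a}\\
&n\ge S-1,\quad S\text{ integer} &&\text{if }\K\equiv-\K.\label{eq:lower:b}
\end{align}
\end{subequations}

(iii) In the lowest band, $n=0$, this leaves $S=1/2$ at $\K\not\equiv-\K$ and $S=1$ at $\K\equiv-\K$. Both cases occur.

We begin with (i), and first construct a suitable lattice model. By a \emph{planar network} we mean a quadratic form
\begin{equation}\label{eq:net}
\sum_{\langle ij\rangle}c_{ij}|f_i-f_j|^2+\sum_iW_i|f_i|^2,\qquad c_{ij}>0,
\end{equation}
on a graph drawn without crossings, with arbitrary real $W_i$. Its \emph{response} on a set of terminal sites is the form obtained by making (\ref{eq:net}) stationary at all other, interior, sites. If the interior block is invertible, its negative eigenvalues and those of the response add up in number to those of (\ref{eq:net}).

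We use one result on resistor networks, $W_i=0$, drawn in a disk with the terminals on the boundary~\cite{networks}. The responses whose circular minors all have the strict admissible sign form a non-empty open subset of the symmetric matrices with zero row sums. This subset is parametrized diffeomorphically by the conductances of one fixed connected graph. In particular, the block linking two complementary arcs with equally many terminals is invertible.

We claim that \emph{every real symmetric $N\times N$ matrix $\Lambda$ is the response of a planar network in a disk whose interior block is invertible and has exactly $N-1$ negative eigenvalues}. For $\Lambda$ in a bounded set, the graph is fixed and the coefficients depend smoothly on $\Lambda$.

To see this, take a resistor network of the above kind with $2N$ terminals $b_1,\dots,b_N,g_N,\dots,g_1$, conductances $c^0_e$, and response blocks $R_{bb},R_{bg},R_{gg}$. Currents that are conserved at its interior sites are differences $z_{e^+}-z_{e^-}$ of a function on the faces $e^\pm$ adjoining the bond $e$. The current entering at $g_i$ is $z_i-z_{i-1}$, where $z_0,\dots,z_N$ belong to the boundary faces next to the $g_i$. We fix $z_0=0$. Thomson's principle gives
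\begin{align}\label{eq:thomson}
-g^TR_{gg}\,g=\min_z\Big[&\sum_e\frac{(z_{e^+}-z_{e^-})^2}{c^0_e}\nonumber\\
&+2\sum_{i=1}^Ng_i(z_{i-1}-z_i)\Big].
\end{align}
The first sum is a positive definite network on the dual graph. We draw its mirror image on the far side of the row $g_1,\dots,g_N$, so that the second sum introduces no crossings. Only the $N-1$ terms $2g_iz_{i-1}$ have a sign not allowed in (\ref{eq:net}). We replace each of them by
\begin{equation}
-s_i^2-2s_i(g_i+z_{i-1})-g_i^2-z_{i-1}^2,
\end{equation}
with a new site $s_i$ on that bond. Eliminating $s_i$ restores $2g_iz_{i-1}$ and contributes one negative eigenvalue.

The attached dual network cancels $R_{gg}$. Now put
\begin{equation}
Y=R_{bg}^T\,(R_{bb}+t-\Lambda)^{-1}R_{bg}.
\end{equation}
For large $t$ this matrix is positive definite and arbitrarily small. By the quoted result, a change of the conductances of the first network, together with on-site terms on the $g_i$, turns $R_{gg}$ into $R_{gg}+Y$ and leaves the other blocks fixed. We also add the on-site term $t$ on each $b_i$. Eliminating all sites except $b$ and $g$ leaves
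\[
b^T(R_{bb}+t)b+2b^TR_{bg}\,g+g^TYg .
\]
Eliminating $g$ yields $b^T\Lambda b$ with no further negative eigenvalue. This proves the claim.

We place one such network, with $N=4m$, in each unit cell spanned by $\av_1,\av_2$. Each side carries $m$ terminals, which are shared with the neighboring cell. Start from the response $\Lambda_0$ with quadratic form $|b_\text{right}-b_\text{top}|^2$. For every $\kk$ the Bloch matrix then has exactly $4m-1=8S+3$ negative eigenvalues and $m$ zero modes. On the right, top, left and bottom sides these modes have the values
\[
b=(f,\ f,\ \ee^{-\ii k_1}f,\ \ee^{-\ii k_2}f),\qquad f\in\mathbb C^m,
\]
with $k_j=\kk\cdot\av_j$. To first order, a change $\delta\Lambda$ acts on them as
\begin{equation}\label{eq:hk}
\tilde h(\kk)=T_0+\sum_{\av}\big(T_\av\cos\kk\!\cdot\!\av+\ii T'_\av\sin\kk\!\cdot\!\av\big),
\end{equation}
where $\av\in\{\av_1,\av_2,\av_1-\av_2\}$. The real symmetric matrices $T$ and the real antisymmetric matrices $T'$ are arbitrary.

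At the zone corner $(k_1,k_2)=(4\pi/3,2\pi/3)$. There the gradients of the cosines span the plane. The values and gradients of the three sines form a matrix with determinant $-\sin k_1\sin k_2\sin(k_1-k_2)\neq0$. Hence $\tilde h(\K)$ and the two components of $\nabla\tilde h(\K)$ are three arbitrary Hermitian matrices.

For $\Lambda$ near $\Lambda_0$, choose a smooth orthonormal frame of the $m$ central bands near $\K$. Let $\Phi(\Lambda)=(h,F_x,F_y)$ collect the matrices of energy and velocity at $\K$ in this frame, so that $\Phi(\Lambda_0)=0$. To first order, $h(\kk)$ is congruent to $\tilde h(\kk)$, and $\mathbf F$ differs from $\nabla h$ by a term linear in $h$. Thus the derivative of $\Phi$ at $\Lambda_0$ is surjective. Consequently $\Phi$ has a continuous right inverse $\Lambda(\xi)$ on a small closed ball $\mathcal B$ of triples $\xi$ around zero.

At $\K\equiv-\K$ we use real frames, so that $h$ is real and $F_{x,y}$ are imaginary. The terms $T_0$, $T'_{\av_1}$ and $T'_{\av_2}$ give surjectivity onto such triples. These include $(0,S_x,S_y)$, in a suitable basis, whenever $S$ is an integer.

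Next we pass to the continuum, following Colin de Verdi\`ere's principle that transversal degeneracies survive approximation~\cite{cdv}. Since the graph is planar, we can replace its sites by polygonal islands $\Omega_i$ and its bonds by small square bridges, each with two opposite sides on the islands it joins. We use $\sum_i|\Omega_i||f_i|^2$ as the squared norm on the network; the preceding argument holds for any such weights. On Bloch functions consider
\begin{equation}\label{eq:Q}
Q[f]=\frac1\epsilon\int\sigma\big(|\nabla f|^2+U|f|^2\big),\quad \|f\|^2=\int\sigma|f|^2,
\end{equation}
with integrals over one cell. Here $\sigma=1$ on the islands, $\sigma=\epsilon c_{ij}$ on the bridges, and $\sigma=\epsilon^2$ elsewhere. Further, $U=\epsilon W_i/|\Omega_i|$ on $\Omega_i$ and $U=0$ elsewhere.

Suppose that the energy norm, $\|f\|_1^2=\epsilon^{-1}\!\int\sigma|\nabla f|^2+\|f\|^2$, is at most one. By the Poincar\'e and trace inequalities, $f$ and its boundary values on $\Omega_i$ differ in $L^2$ by $O(\sqrt\epsilon)$ from the island mean $f_i$. Likewise, $\int|f|^2$ is $O(1)$ on the bridges and $O(1/\epsilon)$ on the remainder, so these regions contribute $O(\epsilon)$ to $\|f\|^2$. The Dirichlet integral over a square is at least the squared difference of the means on two opposite sides. Up to $O(\sqrt\epsilon)$, therefore, $\|f\|$ equals the network norm and $Q[f]$ is bounded below by (\ref{eq:net}). Conversely, any $(f_i)$ has a Lipschitz interpolation that is constant on islands and affine on bridges, and this reproduces both quantities up to $O(\epsilon)$.

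By the min-max principle, the lowest eigenvalues of (\ref{eq:Q}) converge to those of the network as $\epsilon\to0$, and all others diverge. Since the interpolated eigenvectors asymptotically attain the min-max values, they approach the corresponding spectral subspaces in the energy norm. All this is uniform in $\kk$ and in $\xi\in\mathcal B$.

To control the velocity, choose a Lipschitz map $\mathbf X(\mathbf r)$ with $\mathbf X-\mathbf r$ periodic, equal to a constant $\mathbf X_i$ on each island and affine on the bridges. Put
\begin{equation}\label{eq:F}
F_\mu[f]=\frac2\epsilon\int\sigma\,\text{Im}(\bar f\nabla f)\cdot\nabla X_\mu .
\end{equation}
On an exact eigenspace, current conservation allows us to replace $\mathbf X$ by $\mathbf r$, so (\ref{eq:F}) is the velocity there. The estimates above give $|F_\mu[f]|\le C\|f\|_1^2$ uniformly in $\epsilon$. On interpolated vectors, (\ref{eq:F}) equals the network velocity $2\sum c_{ij}\,\text{Im}(\bar f_if_j)(\mathbf X_j-\mathbf X_i)$ up to $O(\epsilon)$. Now project the interpolated frame onto the $m$ central eigenstates and orthonormalize it. The matrices of $(Q,F_x,F_y)$ in the resulting frame depend continuously on $\xi$ and converge uniformly to $\xi$.

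Finally, fix a small $\epsilon$ and mollify $\sigma$ and $U$. The coefficients converge almost everywhere, with $\sigma$ bounded above and away from zero, so eigenvalues converge and spectral subspaces converge in $H^1$. The substitution $\psi=\sqrt\sigma f$ turns $\epsilon Q$ into the form of Eq.~(\ref{eq:H}) with
\begin{equation}
V=U+\frac{\nabla^2\sqrt\sigma}{\sqrt\sigma},
\end{equation}
and preserves the current. We then replace $V$ by a Fej\'er sum of high order. Carrying the frame through these steps by projection, we obtain a continuous map on $\mathcal B$ that is as close to the identity as we wish. By Brouwer's theorem its image contains $\mathcal B/2$, and hence $(0,vS_x,vS_y)$ for some $v>0$. The band count and the gaps are those of the network. This proves (i).

Let us now turn to the bound (\ref{eq:lower:a}). Assume $\K\not\equiv-\K$, and let $\mathcal Z$ be a space of eigenstates at $(\K,E)$ all of which have zero mean velocity. We shall show that
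\begin{equation}\label{eq:Z}
\dim\mathcal Z\le\max(1,2n).
\end{equation}
At a Dirac-Weyl point the states with $S_z=S,S-2,\dots$ span such a space, of dimension $\lfloor S\rfloor+1$. Thus (\ref{eq:Z}) implies (\ref{eq:lower:a}). The Bloch functions are complex, so Courant's nodal theorem is not available. We count certain vortices instead.

Take a non-zero $u=u_1+\ii u_2\in\mathcal Z$. Its real and imaginary parts are independent, because $u$ and $\bar u$ have different momenta. The current $\mathbf j=\text{Im}(\bar u\nabla u)$ is periodic and divergence-free, and has zero mean. It therefore has a \emph{periodic} stream function,
\begin{equation}
\nabla\tau_0=(j_y,-j_x),\qquad \min\tau_0=0 .
\end{equation}
We call the zeros of $\tau_0$ in a unit cell the \emph{cores} of $u$.

In polar coordinates about a core,
\[
r\partial_r\tau_0=u_1\partial_\varphi u_2-u_2\partial_\varphi u_1 .
\]
Every non-zero solution of the Schr\"odinger equation begins its Taylor series with a homogeneous harmonic polynomial. Suppose that, for some choice of the phase of $u$, those of $u_1$ and $u_2$ had different degrees. The leading term of $r\partial_r\tau_0$ would then be non-zero with zero angular mean, contradicting $\tau_0\ge0$. Hence all non-zero real combinations of $u_1,u_2$ vanish to the same order $d\ge1$. With $\zeta=r\ee^{\ii\varphi}$ this gives
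\begin{subequations}\label{eq:core}
\begin{align}
u&=\alpha\zeta^d+\beta\bar\zeta^d+O(r^{d+1}),\qquad|\alpha|>|\beta|,\\
\tau_0&=\tfrac12(|\alpha|^2-|\beta|^2)\,r^{2d}+O(r^{2d+1}).
\end{align}
\end{subequations}
In particular, there are finitely many cores. The key inequality is
\begin{equation}\label{eq:key}
\sum_\text{cores}(2d-1)\le n+1 .
\end{equation}

To prove it, we first lift the degeneracy without changing $u$. Let
\[
Df=\tfrac12(\nabla^2\tau_0)f-\nabla\tau_0\cdot\nabla f .
\]
This is the determinant of the values and gradients of $f,u_1,u_2$, so $Du=0$. Conversely, let $f$ be an eigenstate at $(\K,E)$ with $Df=0$. On a small open set where $u_1\mathbf j\ne0$, the ratio $q=f/u_1$ is a function of $p=u_2/u_1$. Both ratios are annihilated by $\nabla\cdot u_1^2\nabla$, so this function is affine. By unique continuation $f$ is a combination of $u$ and $\bar u$, and its momentum forces $f\propto u$.

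For small $\eta>0$, first-order perturbation theory now shows that $L=H-E+\eta D^\dagger D$ has exactly $n+1$ non-positive eigenvalues at $\K$. We fix a nearby $\kk\not\equiv\pm\K$, at which $L$ has at most $n+1$ negative eigenvalues.

The operator $L$ has the form $-\nabla\cdot G\nabla+W$ with real periodic coefficients and $G=1+\eta\nabla\tau_0\nabla\tau_0^T$. The current of $u$ is still $G\mathbf j=\mathbf j$. We replace $L$ by $\gamma L\gamma$ and $u$ by $u/\gamma$, where $\gamma=(\det G)^{-1/4}$. This changes neither the current nor the number of negative eigenvalues. We may thus assume $\det G=1$, with $G=1$ at the cores. Writing $\hs df=(G\nabla f)_xdy-(G\nabla f)_ydx$, we have $\hs\hs=-1$ and $d\tau_0=u_2\hs du_1-u_1\hs du_2$.

We now apply the classical double Moutard transformation~\cite{moutard} with $\tau=\tau_0+\delta$, $\delta>0$:
\begin{equation}\label{eq:Ld}
L_\delta=L-2\,\nabla\cdot(G\nabla\ln\tau).
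\end{equation}
For a solution of $Lf=0$, the forms $u_j\hs df-f\hs du_j$ are closed. With primitives $\omega_j$ of them, set
\begin{equation}\label{eq:ft}
\tilde u_j=\frac{u_j}\tau,\qquad \tilde f=f-\frac{u_1\omega_2-u_2\omega_1}{\tau}.
\end{equation}
These functions solve the transformed equation. Indeed, with $p$ and $q$ as above,
\begin{gather*}
d\tau=-u_1^2\hs dp,\qquad d\omega_1=u_1^2\hs dq,\\
d\omega_2=u_1^2(p\hs dq-q\hs dp).
\end{gather*}
The first relation implies $u_1\nabla\cdot G\nabla\tau=2\nabla u_1\cdot G\nabla\tau$, which is equivalent to $L_\delta\tilde u_1=0$. The three together give $d(\tilde f/\tilde u_1)=\tau\,dq+\omega_1dp$. The same computation applies to $u_2$, and so
\begin{equation}\label{eq:om}
\tilde u_j\hs d\tilde f-\tilde f\hs d\tilde u_j=d(\omega_j/\tau).
\end{equation}
Applying $d$ yields $L_\delta\tilde f=0$.

Let $f$ have momentum $\kk$. The closed forms $d(\omega_1\pm\ii\omega_2)$ then have the non-zero momenta $\kk\pm\K$, and hence unique primitives with the same momenta. With this choice $\tilde f$ again has momentum $\kk$. If $\tilde f=0$, then by (\ref{eq:om}) the functions $(\omega_1\pm\ii\omega_2)/\tau$ are constant. Having non-zero momenta, they vanish, and so does $f$.

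Thus the kernel of $L$ at $\kk$ injects into that of $L_\delta$. The transformation built from $\tilde u_1,\tilde u_2$ and their stream function $-1/\tau$ leads back to $L$, so the two kernels have equal dimension. Since $L_\delta\to L$ as $\delta\to\infty$ and no eigenvalue can reach or leave zero, $L_\delta$ has at most $n+1$ negative eigenvalues at $\kk$ \emph{for every} $\delta>0$.

On the other hand, as $\delta\to0$ each core produces a deep well. We magnify a core by the factor $[(|\alpha|^2-|\beta|^2)/2\delta]^{1/2d}$. By (\ref{eq:core}), $\tau/\delta\to1+r^{2d}$ locally with all derivatives. On compactly supported test functions the form of $L_\delta$ therefore tends to
\begin{equation}
\int\Big(|\nabla f|^2-\frac{8d^2r^{2d-2}}{(1+r^{2d})^2}|f|^2\Big).
\end{equation}
For angular momentum $l$, and with $\rho=\ln r$, this is the form of $-\partial_\rho^2+l^2-2d^2/\cosh^2(d\rho)$. Its ground state $1/\cosh(d\rho)$ has energy $l^2-d^2$. The values $|l|<d$ thus give $2d-1$ negative directions~\cite{montiel}. For small $\delta$ the test functions of different cores have disjoint supports, and each extends to a Bloch function of momentum $\kk$. This proves (\ref{eq:key}).

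It remains to show that a large space $\mathcal Z$ contains a state violating (\ref{eq:key}). We use an argument of Borsuk-Ulam type~\cite{sevennec}. Call a core \emph{multiple} if $d\ge2$, and let $\nu(u)=\sum(2d-3)$, summed over the multiple cores.

If $u'$ is close to $u$, all its cores are close to those of $u$. Near a simple core $\tau_0$ is strictly convex, so $u'$ has at most one core there, and it is simple. Near a core of order $d$, the orders $d'$ of the cores of $u'$ satisfy
\begin{equation}\label{eq:split}
\sum(d'-1)\le d-1 .
\end{equation}
In fact, $\text{Re}\,u'$ has exactly $2d$ zeros on a fixed small circle around the core. Its nodal set inside contains no loop, because the Dirichlet ground state energy of a small disk exceeds $E$. The nodal set is therefore a forest with $2d$ leaves, in which the cores are vertices of degree $2d'$. This gives (\ref{eq:split}). It follows that $\nu(u')\le\nu(u)$, with equality only if the multiple cores of $u'$ and $u$ correspond one to one and have the same orders.

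We divide the unit sphere of $\mathcal Z$ into classes. First come the states with $\nu=n-1,n-2,\dots,1$. Then come those with $\nu=0$ and exactly $n+1,n,\dots,1$ cores. By (\ref{eq:key}) these $J=\max(1,2n)$ classes are exhaustive. By the preceding paragraph, the union $C_j$ of the first $j$ classes is closed.

On a class with $\nu>0$, take the product of $\alpha/|\alpha|$ over the multiple cores. On a class with $\nu=0$, take it over all cores. Since $\alpha=\partial_\zeta^du/d!$ at the core, this product is continuous on the class, and the number of its factors is locally constant. A suitable power $\Theta_j$ of it thus obeys
\begin{equation}\label{eq:equiv}
\Theta_j(\ee^{\ii\theta}u)=\ee^{\ii(n+1)!\,\theta}\,\Theta_j(u).
\end{equation}
The function $\text{dist}(u,C_{j-1})\,\Theta_j(u)$, set to zero on $C_{j-1}$, is continuous on $C_j$; we omit the distance factor if $C_{j-1}$ is empty. We extend it to the sphere by Tietze's theorem and average over $\theta$ to retain (\ref{eq:equiv}).

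The resulting $J$ functions have no common zero. They form a nowhere vanishing section of $J$ copies of a non-trivial power of the Hopf bundle over the projective space of $\mathcal Z$. The Euler class of this sum is a non-zero multiple of the $J$th power of the generator of the second cohomology. It vanishes only if $J\ge\dim\mathcal Z$. This proves (\ref{eq:Z}), and with it (\ref{eq:lower:a}).

The case $\K\equiv-\K$ yields to the classical nodal method of Cheng and Besson~\cite{cheng}. Complex conjugation now preserves the eigenspace and reverses $S_x$ and $S_y$, and hence $S_z$. By Schur's lemma its square is $(-1)^{2S}$, so $S$ is an integer.

For $\K\not\equiv0$, form the determinant of the $2S+1$ quantities $f$, $\text{Re}\,\partial_\zeta^lf$, $\text{Im}\,\partial_\zeta^lf$, $1\le l\le S$, over a real basis of the eigenspace. As $2S+1$ is odd, it changes sign under some lattice translation, and so it vanishes somewhere. At that point a real eigenfunction vanishes to order at least $S+1$, and at least $2S+2$ nodal arcs meet. Euler's formula on the torus gives at least $S$ nodal domains, while Courant's theorem allows at most $n+1$. For $\K\equiv0$ we use Nadirashvili's theorem~\cite{nadirashvili} that the $(n+1)$th eigenvalue of a Schr\"odinger operator on the torus has multiplicity at most $2n+4$. In both cases $S\le n+1$, which completes (ii).

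For experiments the lowest bands are the most accessible. Suppose a \ttt potential is tuned so that the states of the hub H and of the rims A and B are degenerate at $\K$, with $n=0$. The lattice symmetry and time reversal allow the linear Hamiltonian
\begin{equation}
\mathcal H=v_\text{F}\,\mathbf S\cdot\mathbf p+\big[v'(p_x-\ii p_y)|\text B\rangle\langle\text A|+\text{h.c.}\big].
\end{equation}
Reference~\cite{bercioux} neglects $v'$, which is exponentially small in a deep lattice. Equation~(\ref{eq:Z}) shows that no shaping of the potential can cancel it, since A and B would then span a two-dimensional space $\mathcal Z$. As $\det\mathcal H=v_\text{F}^2\,\text{Re}[v'(p_x-\ii p_y)^3]$, the middle band always disperses linearly. According to (i), the exact $S=1$ Hamiltonian is recovered at the same $\K$ in higher bands of another potential.

The case $S=1/2$ of (iii) occurs in weak honeycomb potentials of suitable sign~\cite{fw}. For $S=1$ we take four mutually detuned standing waves, which produce
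\begin{equation}\label{eq:square}
V=V_1(\cos x+\cos y)+V_2\cos x\cos y .
\end{equation}
We show that \emph{for every $V_2>0$ there is a $V_1>0$ for which the lowest level at $\K=(\frac12,\frac12)$ is a Dirac-Weyl point with $S=1$}. The mechanism is the singlet-doublet crossing known from photonic crystals~\cite{photonic,ammari}.

Classify the states by their parities under $x\to-x$ and $y\to-y$. On the square $[0,\pi]^2$, even parity means a Neumann condition at $0$ and a Dirichlet condition at $\pi$; odd parity means the reverse. Each class has a non-degenerate positive ground state $f_{\pm\pm}$ with energy $E_{\pm\pm}$, and $E_{+-}=E_{-+}$.

At $V_1=0$ the problem separates in $x\pm y$. The lowest states at $\K$ are products of the lowest periodic Mathieu function, which is even, and the lowest antiperiodic one, which is odd for $V_2>0$. They are odd under inversion, so $E_{+-}<E_{--}$. For $V_1\to\infty$ the states concentrate in the harmonic well at $(\pi,\pi)$, where $f_{--}$ is $s$-like and $f_{+-}$ is $p$-like, so $E_{--}<E_{+-}$. The two levels therefore cross at some $V_1>0$.

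The fourth level lies higher. Let $f'$ be the mirror image of $f_{++}$ in the line $x+y=\pi$. Take $\min(f_{++},f')$ below this line and $\max(f_{++},f')$ above it. This is a trial function for the class $--$ with the same norm, kinetic energy and $V_2$ term as $f_{++}$. Its $V_1$ term is strictly smaller, since $\cos x+\cos y$ is odd under the reflection and positive below the line. Hence $E_{--}<E_{++}$, and the crossing is exactly threefold.

By parity, the $x$-velocity couples only $f_{--}$ and $f_{+-}$. The $y$-velocity couples only $f_{--}$ and $f_{-+}$, with the same strength. These matrices are thus proportional to two generators of rotations in three dimensions. By current conservation, their strength is proportional to the flux $\int_0^\pi f_{+-}\,\partial_xf_{--}\,dy$ through $x=0$, which is positive by Hopf's lemma. This proves (iii).

In conclusion, a static scalar optical lattice in the plane can carry exact Dirac-Weyl Fermions of any pseudo-spin, and the number of bands required below them grows linearly with $S$. At the zone corner of the \ttt lattice the smallest possible number satisfies $S/2<n_\text{min}\le8S+3$ for $S\ge1$. The lowest band supports only $S=1/2$ and, at time-reversal invariant momenta, $S=1$, which the four standing waves (\ref{eq:square}) realize. The optimal slope of $n_\text{min}$ remains open. So does the number of beams needed for larger $S$, which our existence proof does not estimate.

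\end{document}
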